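# Chaotic Current Domains in Globally Coupled Bistable Systems: Proofs for an Electrochemical and a Semiconductor Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spatio-temporal chaos in bistable systems with an S-shaped current-voltage characteristic and one globally coupled inhibitor is known from simulations. We prove that it occurs, by two different mechanisms. Near every nondegenerate turning point of the characteristic, and for every sufficiently large system size, there is a window of control parameters with a chaotic invariant set. On this set nonuniform bursts alternate with almost uniform oscillations in any prescribed bounded pattern. The result holds for arbitrary smooth kinetics. It covers the standard electrochemical and semiconductor models under galvanostatic control, with their published constants, at both turning points. For the electrochemical model with a suitable load resistor we also prove that stable periodic breathing and strange attractors emerge from a triple zero eigenvalue of a current domain. No numerical computation enters the proofs.

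## I. Introduction

A uniform system with two variables cannot be chaotic. Neither can a single diffusing activator on an interval, since it obeys a gradient flow. Electrodes and semiconductor devices with an S-shaped current-voltage characteristic combine these two simple ingredients. An activator $\theta$ varies along the device, while the voltage $\phi$ is uniform and responds to the total current:

$$\phi_t=\gamma\,\big(i_0-\langle i(\phi,\theta)\rangle\big),\qquad \theta_t=\mu f(\phi,\theta)+\theta_{xx}.\tag{1}$$

Here $0\le x\le\pi$, the boundary conditions are no-flux, and $\langle\cdot\rangle$ is the spatial mean. The parameter $\mu$ measures the squared system size, $\gamma$ the rate of the inhibitor, and $i_0$ the imposed current.

Complex dynamics of (1) was first simulated for semiconductors [2], and a sufficient condition for its onset was formulated in [3]. Plenge, Rodin, Schöll and Krischer [1] found periodic and chaotic breathing of current domains in simulations of an electrochemical model, although that condition appeared to fail there. They saw this behavior at small system size, near the lower turning point only, and concluded that the route to it depends on the kinetics.

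In mathematics, (1) is called a shadow system [5]. Rigorous work has treated steady states, the monotonicity of stable solutions [6], and Hopf bifurcations, recently with exact thresholds for cubic kinetics [7]. Complicated dynamics has been realized in scalar nonlocal equations with nonlinearities constructed for that purpose [8]. Chaos has been derived from a triple zero eigenvalue for coupled Brusselators [9], for a Ginzburg-Landau equation [10], and for fronts coupled to three slow fields [11]. Recent reports of chaos in two-component reaction-diffusion models rest on simulations [12]. We know of no proof of chaos for the models of [1,2].

This paper gives two. Theorem 1 establishes chaos for all kinetics with a nondegenerate turning point and for all large system sizes. Theorem 2 establishes attracting chaos for the adsorption kinetics of [1].

Section II introduces the models. Section III treats first the oscillations near a turning point and then the stationary and breathing domains. Section IV compares the results with the simulations and states their limits. Two longer derivations are placed in the appendices.

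## II. Model

The electrochemical model is (1) with

$$i=(1-\theta)e^{\phi}+G\phi,\qquad f=(1-\theta)e^{-w}-p\,\theta e^{w},\qquad w=\nu\phi^2+g\theta.\tag{2}$$

The constants of [1] are $\nu=0.025$, $p=0.5$, $g=-2.4$. Galvanostatic control corresponds to $G=0$. A value $G>0$ describes a voltage source with a series resistor of conductance $G$.

Put $b=-g$, $v=\theta-\frac12$ and $\chi=\nu\phi^2+\frac12(\ln p-b)$. Then

$$f=\sqrt p\,F(v,\chi),\qquad F=\sinh(bv-\chi)-2v\cosh(bv-\chi).\tag{3}$$

The semiconductor model [1,2] is (1) with

$$i=\phi-\theta,\qquad f=\frac{i}{1+i^2}-0.05\,\theta.\tag{4}$$

For general smooth $f$ and $i$, we call $(\phi_c,\theta_c)$ a *nondegenerate turning point* if at that point

$$f=f_\theta=0,\qquad f_{\theta\theta}\ne0,\qquad f_\phi\, i_\theta>0.\tag{5}$$

The last inequality says that the global feedback is inhibitory. We write $i_c=i(\phi_c,\theta_c)$.

Both models satisfy (5) at both turning points.

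- In (3), $F$ is a positive multiple of $bv-\operatorname{artanh}2v-\chi$. The turning points are $v=\pm\frac12\sqrt{1-2/b}$, where the second $v$-derivative is nonzero. For the constants above they have $\phi>0$, so $f_\phi<0$. Also $i_\theta<0$.
- In (4), the derivative of $i/(1+i^2)$ has minimum $-1/8$ and takes the value $-0.05$ at two simple roots $i>0$. There $f_\phi=-0.05$ and $i_\theta=-1$.

We take $\theta$ in the Hilbert space $X$ of even $2\pi$-periodic $H^3$ functions. This space is an algebra, and the heat semigroup is contracting and smoothing on it. For a profile $\omega$ we write

$$\zeta_\omega=-\omega_x/\sin x,\qquad \hat\omega=2\langle\omega\cos x\rangle=2\langle\zeta_\omega\sin^2x\rangle .$$

The norm is scaled so that $\sup|\zeta_\omega|\le\|\omega\|$. By the maximum principle for $\theta_x$, monotone profiles remain monotone under (1).

## III. Stability Analysis and Chaotic Dynamics

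### A. Oscillations near a Turning Point

Fix $\delta,m>0$ and measure time in units of $\delta$. Put $\theta=\theta_c+a_1u$ and $\phi=\phi_c+a_2h$, with

$$a_1=\frac{2}{\mu\delta f_{\theta\theta}},\quad a_2=-\frac{a_1}{\mu\delta f_\phi},\quad \gamma=\frac1{\mu\delta^2f_\phi i_\theta},\quad i_0=i_c+i_\theta a_1m.\tag{6}$$

Taylor expansion turns (1) into

$$u_t=\delta u_{xx}+u^2-h,\qquad h_t=\langle u\rangle-m,\tag{7}$$

up to errors that are $O(1/\mu)$ on bounded subsets of $X\times\mathbb R$. The kinetics has dropped out.

For uniform states and $m=0$, (7) is the integrable system familiar from canard theory [13]; see [14] for canards in extended systems. We follow its large cycles, which climb along $u\approx\sqrt h$ to a height $h\approx R^2$, jump to $u\approx-\sqrt h$, and descend.

Fix $\tau>0$ and set

$$\delta=\frac{\tau}{2R},\qquad m=\frac{2R^2e^{-2R^2-1}}{\sqrt{2\pi}},\qquad P=e^{\tau\partial_x^2}.$$

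With $A=\langle u\rangle$ and $E=e^{2(h-R^2)}$, define a number $Y$ and a zero-mean profile $\omega$ by

$$u=A+RE\,\omega,\qquad A^2=h+\tfrac12-2R^2EY.\tag{8}$$

These are coordinates on the section $\Sigma=\{A=0,\ h<0\}$. A *loop* is an orbit segment between successive crossings of $\Sigma$. Its *contrast* is

$$D=\max_t|u(0,t)-u(\pi,t)|/R .$$

**Lemma 1.** *Let $(Y,\omega)$ range over a bounded set on which $y=Y-\frac12-P\omega$ has a positive lower bound. Put*

$$\mathcal G=\exp\langle\ln y\rangle,\qquad d=\mathcal G^2/y .$$

*For large $R$ the solution of (7) returns transversally to $\Sigma$. As $R\to\infty$, the return map converges uniformly in $\mathbb R\times X$ to*

$$Y'=\langle d\rangle-\tfrac12,\qquad \omega'=P\big(d-\langle d\rangle\big).\tag{9}$$

*If $y$ is increasing and $r=y(\pi)/y(0)$, then $D\to2(\sqrt r-1)/(\sqrt r+1)$, also uniformly.*

The proof is in Appendix A. The profile $y$ measures the distance from the repelling branch before the jump. Points where $y$ is small jump late. When $y(0)$ is close to zero, the boundary region lingers on the repelling branch and $\langle d\rangle$ becomes large. This folds the return map.

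### B. Chaotic Bursts

**Theorem 1.** *Let $f$ and $i$ be smooth, let (5) hold, and let $N\ge1$. There are constants $\mu_0,C_0>0$ and nonempty open intervals $J_1\subset(0,\infty)$ and $J_2$ such that the following holds whenever*

$$\mu>\mu_0,\qquad \mu\gamma\in J_1,\qquad \mu(i_0-i_c)\in J_2 .$$

*Call a loop a burst if $\max_t|\theta(0,t)-\theta(\pi,t)|>C_0/\mu$, and quiet if this maximum is below $C_0/(10\mu)$.*

*(a) For every sequence $(n_k)_{k\in\mathbb Z}$ in $\{0,\dots,N\}$, system (1) has a bounded solution, defined for all times and strictly monotone in $x$, in which the $k$th burst is separated from the next by exactly $n_k$ loops, all quiet.*

*(b) Periodic sequences are realized by periodic solutions.*

*(c) The return map has a compact invariant set of topological entropy at least $\ln x_N$, where $x_N>1$ solves $x^{N+1}=x^N+\dots+x+1$. In particular $x_1$ is the golden mean, and $x_N\to2$.*

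*Proof.* We construct covering relations, in the spirit of [16], for the map (9) and then transfer them to (1).

*Step 1: boxes.* Let $\epsilon=e^{-\tau}$ be small, depending on $N$. For a decreasing profile $\omega$, the inequality $|\sin nx|\le n\sin x$ bounds the $n$th sine coefficient of $-\omega_x$ by $n\hat\omega$. Hence

$$\zeta_{P\omega}=\epsilon\,\hat\omega\,(1+\vartheta(x)),\qquad |\vartheta|\le\sum_{n\ge2}n^2\epsilon^{n^2-1}\le0.1.\tag{10}$$

We use $\xi=y(0)$ as a coordinate in place of $Y$. Put $\rho=1/(200(N+1))$. For $0\le j\le N$ let

$$s_j=\frac\epsilon2\Big(\frac{\epsilon^2}2\Big)^{N-j},\qquad Z_j=\{\omega:\ \langle\omega\rangle=0,\ \|\omega\|\le1,\ \zeta_\omega\ge s_j\}.$$

Let $I_j=[j-(j+1)\rho,\ j+(j+1)\rho]$ for $j\ge1$. Let $I_0=[\xi_*,\rho]$, with $\xi_*>0$ chosen below. The boxes $I_j\times Z_j$ are closed, convex and disjoint.

On box $j$, (10) gives, with $\sigma=\epsilon\hat\omega\in[\epsilon s_j,\epsilon]$,

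$$\xi+0.9\sigma(1-\cos x)\le y\le\xi+1.1\sigma(1-\cos x).\tag{11}$$

So $d$ is positive and decreasing. Its cosine coefficients are bounded by $2\langle d\rangle$. Therefore

$$\xi'=(1+O(\epsilon^2))\langle d\rangle-1,\qquad \|\omega'\|=O(\epsilon)\langle d\rangle,\qquad \zeta_{\omega'}\ge0.9\,\epsilon\,\hat d.\tag{12}$$

*Step 2: quiet loops.* Let $j\ge1$. Then $y=\xi+O(\epsilon)$, so $|\xi'-(\xi-1)|<\rho/2$ for small $\epsilon$. The left end of $I_j$ is thus mapped below $I_{j-1}$, and the right end above it.

Moreover $-d_x=\mathcal G^2y_x/y^2\ge0.8\sigma\sin x$. By (12),

$$\zeta_{\omega'}\ge0.72\,\epsilon^2s_j>s_{j-1},\qquad \|\omega'\|<\tfrac12 .$$

Hence $\omega'\in Z_{j-1}$. Since $r=1+O(\epsilon)$, the limiting contrast is below $1/20$.

*Step 3: bursts.* Let $j=0$. Then $y(\pi)\le2\rho\le0.01$ for small $\epsilon$. At $\xi=\rho$ we have $\langle d\rangle\le y(\pi)^2/\xi\le4\rho$, so $\xi'<-\frac12$.

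The geometric mean of $1-\cos x$ is $\frac12$. Thus (11) also gives

$$\langle d\rangle=\mathcal G^2\langle1/y\rangle\ge\frac{(0.45\,\epsilon s_0)^2}{\sqrt{\xi(\xi+2.2\epsilon)}}.$$

Choose $\xi_*$ so small that $\xi'>N+2$ at $\xi=\xi_*$. Then $I_0$ is stretched across all the intervals $I_j$, with reversed orientation.

It remains to control $\omega'$ where $-\frac14\le\xi'\le N+1$. There $0.7\le\langle d\rangle\le N+3$, so $\|\omega'\|<\frac12$. From (11) we have $y\ge y(\pi)(1-\cos x)/3$, which gives $d\le0.11$ on $[\pi/4,\pi]$.

Split $d$ into $\min(d,0.11)$ and a remainder. The first part is decreasing, so its first cosine coefficient is nonnegative. The remainder is nonnegative, is supported in $[0,\pi/4]$, and has mean at least $0.59$. Consequently

$$\hat d\ge\sqrt2\cdot0.59>0.8,\qquad \zeta_{\omega'}\ge0.72\,\epsilon>s_N .$$

So $\omega'$ lies in every $Z_j$. Finally $r\ge\langle d\rangle/y(\pi)\ge70$, and the limiting contrast exceeds $3/2$.

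*Step 4: transfer to (1).* All inequalities in Steps 2 and 3 hold with uniform margins. By Lemma 1 they hold for (7) at some large $R$, which we now fix.

The loops concerned are bounded and have bounded duration. They cross $\Sigma$ uniformly transversally and stay away from it in between. Gronwall's inequality therefore preserves the margins under small perturbations of (7). These include the $O(1/\mu)$ errors and small relative changes of $\gamma$ and $i_0-i_c$ in (6). This defines $\mu_0$, $J_1$ and $J_2$. We take $C_0=2R/(\delta|f_{\theta\theta}|)$, which corresponds to $D=1$.

The resulting return map $(\Xi,\Omega)$ of (1) is continuous on the boxes. It is compact by parabolic smoothing.

*Step 5: orbits.* Call $(j_k)_{k\in\mathbb Z}$ admissible if $j_{k+1}=j_k-1$ whenever $j_k\ge1$. After $j_k=0$ any symbol is allowed. On $\prod_k(I_{j_k}\times Z_{j_k})$ consider the map

$$\xi_k\mapsto \operatorname{pr}_{I_{j_k}}\!\big[\xi_k\mp(\Xi(\xi_k,\omega_k)-\xi_{k+1})\big],\qquad \omega_{k+1}\mapsto\operatorname{pr}_{Z_{j_{k+1}}}\Omega(\xi_k,\omega_k).$$

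Here $\operatorname{pr}$ is the nearest-point projection. The upper sign is used for $j_k\ge1$ and the lower sign for $j_k=0$.

This map is continuous and has precompact image in the product topology. It has a fixed point by the Schauder-Tychonoff theorem. The stretching inequalities exclude that any $\xi_k$ is an endpoint, so $\Xi(\xi_k,\omega_k)=\xi_{k+1}$. By Steps 2 and 3 the second projection is then inactive. The fixed point is thus an orbit with itinerary $(j_k)$.

A burst followed by box $n$ produces exactly $n$ quiet loops, which proves (a). Restricting the map to periodic sequences proves (b).

The points lying on admissible orbits form a compact invariant set. The itinerary maps this set continuously onto the one-sided subshift of admissible sequences. The graph of that subshift has one first-return cycle through $0$ of each length $1,\dots,N+1$, so its entropy is $\ln x_N$. This proves (c). ∎

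### C. Stationary Domains

We now turn to attractors of the electrochemical model (2). Assume $2<b<6$ and $b>\ln p$, and define

$$a_0=\frac1{b-2},\qquad \phi_*=\sqrt{\frac{b-\ln p}{2\nu}},\qquad \alpha=2\nu\phi_*a_0,\qquad G_*=e^{\phi_*}\big(\alpha-\tfrac12\big).$$

We require $\alpha\ge\frac14$. The constants of [1] give $\alpha\approx0.98$ and $G_*\approx1.26\times10^3$.

**Lemma 2.** *For each $G$ slightly larger than $G_*$, there are values of $(\mu,\gamma,i_0)$ at which (1), (2) has a strictly monotone stationary domain with these properties.*

1. *Zero is a triple eigenvalue with a single Jordan block, and the remaining spectrum is stable.*
2. *The nearby pairs (steady state, parameters) form a regular three-dimensional manifold. The three coefficients of the critical characteristic polynomial are coordinates on it.*
3. *The constant coefficient has a nonzero derivative along the null eigenvector.*

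*Proof.* *Small domains.* With $a=\mu\sqrt p$, steady profiles solve $v_{xx}+aF(v,\chi)=0$. Let $A=\langle v\rangle$ and $B=\hat v$. Near $(v,\chi,a)=(0,0,a_0)$, Lyapunov-Schmidt reduction gives the nonuniform solutions as analytic functions of $(A,B)$. The higher modes determine the rest of the profile. The mean equation determines $\chi$, and the first-mode equation, divided by $B$, determines $a$. The current is then $i_0=G\phi+(\frac12-A)e^\phi$.

The symmetries $x\mapsto\pi-x$ and $(v,\chi)\mapsto(-v,-\chi)$ make $a$ even in $A$ and in $B$. They make $\chi$ odd in $A$ and even in $B$. Write $O_n$ for terms of order at least $n$ in $(A,B)$, and put $\ell=a_0b^2(6-b)/4>0$. Inserting $v=A+B\cos x+O_3$ in (3) gives

$$\begin{aligned}
\chi&=(b-2)A\,(1+O_2),\\
a/a_0&=1+(2b+4)a_0A^2+\tfrac12\ell B^2+O_4,\\
V:=aF_v&=1-8ba_0AB\cos x-\ell B^2(\tfrac12+\cos2x)+O_4,\\
q:=-F_\chi&=1-2A^2-4AB\cos x+\tfrac12b(b-4)B^2\cos^2x+O_4 .
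\end{aligned}\tag{13}$$

*Characteristic function.* Let $\lambda_1>\lambda_2>\dots$ be the eigenvalues of $L=\partial_x^2+V$, with eigenfunctions normalized by $\langle\psi_n^2\rangle=1$. Put $c_n=a\langle\psi_n\rangle\langle q\psi_n\rangle$ and $\kappa=-\lambda_2$. We eliminate the profile perturbation from the linearized equations, as in [4]. The eigenvalues of (1) in $|\lambda|<\frac12$ are then the zeros, with multiplicity, of

$$\Delta(\lambda)=(\lambda+\kappa)\Big[\frac\lambda\Gamma+k+\sum_{n\ne2}\frac{c_n}{\lambda-\lambda_n}\Big]+c_2,\tag{14}$$

where

$$\Gamma=2\nu\phi e^\phi\gamma,\qquad k=\frac{Ge^{-\phi}+\frac12-A}{2\nu\phi}.$$

Expand the sum in (14) as $\sum_j r_j\lambda^j$. At $A=B=0$ the sum equals $a_0/(\lambda-1)$, so there all $r_j=-a_0$.

First-order perturbation theory gives $\lambda_1=1-\frac12\ell B^2+O_4$ and $\kappa=\ell B^2+O_4$. Averaging $L\psi_2=\lambda_2\psi_2$, with $\psi_2=\sqrt2\cos x+O_2$, gives

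$$\langle\psi_2\rangle=4\sqrt2\,ba_0AB+O_4,\qquad \langle q\psi_2\rangle=2\sqrt2\,(b+2)a_0AB+O_4 .$$

By symmetry both averages are divisible by $AB$. Also $\kappa$ vanishes at $B=0$. With $z=B^2$ and $C=16b(b+2)a_0^3$ we obtain

$$\kappa=\ell z(1+O_2),\qquad c_2=CA^2z(1+O_2).\tag{15}$$

The modes $n\ge3$ contribute $O_4$ to $r_0$, and $\ell+b(b-4)/4=2ba_0$. Hence

$$-r_0=a\langle q\rangle/\lambda_1+O_4=a_0(1+2ba_0z)+O(A^2+z^2).\tag{16}$$

*The triple zero.* The first three Taylor coefficients of $\Delta$ are

$$\Delta_0=H_0+\kappa H_1,\qquad \Delta_1=H_1+\kappa\Delta_2,\qquad \Delta_2=1/\Gamma+r_1+\kappa r_2,$$

where

$$H_0=c_2+\kappa^3r_2,\qquad H_1=k+r_0-\kappa^2r_2 .$$

The equation $\Delta_2=0$ fixes $1/\Gamma=a_0+o(1)>0$. By (15), $H_0=0$ has an analytic solution $A=A_1z+O(z^2)$ with $A_1=\sqrt{a_0\ell^3/C}>0$.

The equation $H_1=0$ then fixes $G$. Using (16) and $\phi=\phi_*+A/\alpha+O(z^2)$, we find

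$$G=G_*+e^{\phi_*}(A_1Q+2ba_0\alpha)\,z+O(z^2),\qquad Q=2-\frac1{2\alpha}+\frac1{\phi_*}>0.\tag{17}$$

Every $G$ slightly above $G_*$ is therefore attained at a small $z>0$. The profile is strictly monotone because $\zeta_v=B(1+o(1))$.

As $z\to0$, the linearization tends to an operator whose spectrum consists of a triple zero and the numbers $1-n^2$, $n\ge2$. So the zero is exactly triple and the rest of the spectrum is stable. Since $\kappa>0$, $L$ is invertible and the kernel is one-dimensional. This proves property 1.

*Nondegeneracy.* Now fix $G$. Since $L$ is invertible and $i_0$ enters additively, the steady-state equations are regular. Their solution manifold has coordinates $(A,z,\gamma)$. At the triple zero,

$$dH_0=2CA_1z^2\,(dA-A_1dz)+o(z^2),\qquad dH_1=-\frac{a_0Q}\alpha\,dA-2ba_0^2\,dz+o(1).$$

These forms are independent, because $2ba_0^2+A_1a_0Q/\alpha>0$. Neither $H_0$ nor $H_1$ depends on $\gamma$, while $\partial_\gamma\Delta_2\neq0$. Thus $\Delta_0,\Delta_1,\Delta_2$ are coordinates. The critical characteristic polynomial differs from $\Delta$ by a nonvanishing factor, which proves property 2.

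Along the null eigenvector $da=d\gamma=0$, so (13) gives $dz=O(z)\,dA$. Hence

$$d\Delta_0=dH_0+\kappa\,dH_1=-\frac{\ell a_0Q}{\alpha}\,z\,(1+o(1))\,dA\neq0 .$$

This is property 3. ∎

### D. Breathing Current Domains

By a *strange attractor* we mean a compact invariant set that contains a dense orbit with a positive Lyapunov exponent and whose basin has nonempty interior.

**Theorem 2.** *Let $2<b<6$, $b>\ln p$ and $\alpha\ge\frac14$. There is $G_1>G_*$ such that, for every $G\in(G_*,G_1)$, the space of parameters $(\mu,\gamma,i_0)$ of the model (1), (2) contains*

*(a) an open set with a stable, periodically breathing domain, and*

*(b) a smooth curve on which a set of positive measure has a strange attractor.*

*These attractors consist of strictly monotone profiles and attract open sets of the full phase space. The same conclusions hold under galvanostatic control, $G=0$, for all $\nu$ in an interval immediately below*

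$$\nu_*=\frac{(b-2)^2}{8(b-\ln p)}.$$

*Proof.* Appendix B derives (a) and (b) from the three properties in Lemma 2. The attractors lie arbitrarily close in $X$ to the domain of that lemma, so their profiles are monotone.

For the last statement, note that $\alpha=\frac12$ at $\nu=\nu_*$. There $G_*$ passes through zero and increases with $\nu$. The expansion (17) is locally uniform in $\nu$. Hence $G=0$ is attained at a small $z>0$ when $\nu$ is slightly below $\nu_*$. ∎

For the constants of [1], the triple zero tends to $\mu=a_0/\sqrt p\approx3.54$ and $\gamma=e^{-\phi_*}/\alpha\approx3.9\times10^{-4}$ as $G\downarrow G_*$. This value of $\mu$ is the minimal size for domain formation.

## IV. Comparison and Discussion

The simulations of [1] distinguish the two models and the two turning points, and they locate electrochemical chaos at small size. Theorem 1 shows that the existence of chaotic solutions is subject to none of these restrictions. Both models have such solutions at both turning points for every large $\mu$, and so does any system satisfying (5). The condition of [3] is not needed. The kinetics only sets the scales in (6).

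This does not contradict [1], because simulations detect attractors. We do not show that the invariant set of Theorem 1 attracts. Its amplitude is of order $1/\mu$, its parameter window is narrow, and we give no numerical value for $\mu_0$.

Theorem 2 does concern attractors. It traces them to an interaction of three modes: the voltage, the mean coverage and the domain amplitude. The return map in Appendix B is close to the quadratic map, which matches the period-doubling route seen in [1].

The theorem covers the published adsorption constants with a load resistor. It also covers galvanostatic control with a smaller value of $\nu$; for the published $p$ and $g$, $\nu_*\approx0.0065$. It does not cover the particular attractor simulated in [1] at $G=0$, $\nu=0.025$, $\mu=10$. For that attractor the evidence remains numerical.

## V. Conclusions

One diffusing activator and one global inhibitor suffice for chaos. Near any nondegenerate turning point, large systems reduce to the explicit return map (9), which yields positive entropy and infinitely many periodic patterns regardless of the kinetics. Near the minimal system size, the electrochemical model has a generic triple zero on its domain branch, which yields stable breathing and strange attractors. Whether this triple zero can be continued from $G_*$ to $G=0$ at the published constants is left open.

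## Appendix A: Derivation of the Return Map

In the variables (8), system (7) gives exactly

$$\begin{aligned}
\omega_t&=\delta\omega_{xx}+2m\omega+RE(\omega^2-\langle\omega^2\rangle),\\
Y_t&=2mY-AE\langle\omega^2\rangle-e^{-2h-1}/\sqrt{2\pi},\\
A_t&=\tfrac12-2R^2EY+R^2E^2\langle\omega^2\rangle,\qquad h_t=A-m .
\end{aligned}\tag{A1}$$

Fix a large number $K$. Constants in $O(\cdot)$ are independent of $K$ and $R$, and $o(1)$ refers to $R\to\infty$ at fixed $K$. We write $\simeq$ for equality up to $O(e^{-2K})+o(1)$, in $X$ where appropriate. All estimates are uniform on the given set of initial data.

*Rise.* Suppose that $|Y|+\|\omega\|$ stays below its initial bound plus $2$. The estimates that follow improve this bound, so it holds by continuity.

While $h\le R^2/4$, $E$ is exponentially small in $R^2$. Hence $A=t/2+o(1)$ and $h=A^2-\frac12+o(1)$. The last term in the equation for $Y$ integrates to

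$$-\frac2{\sqrt{2\pi}}\int_0^\infty e^{-2A^2}dA+o(1)=-\tfrac12+o(1),$$

and it is negligible afterwards.

For $R^2/4\le h\le R^2-K$, (8) gives $A/\sqrt h\simeq1$. Thus $h_t\ge R/3$, $|A|\le 2R$, and

$$\int RE\,dt\le3\int E\,dh\le\tfrac32e^{-2K}.$$

The level $h=R^2-K$ is reached at a time $t_1$ with $t_1/(2R)\simeq1$. Since $mt_1\to0$ and $\delta t_1\simeq\tau$, Duhamel's formula gives

$$Y(t_1)\simeq Y(0)-\tfrac12,\qquad \omega(t_1)\simeq P\omega(0).\tag{A2}$$

We also need a bound in $H^4$. When $h$ first reaches $R^2/4$, the heat flow has acted for a time close to $\tau/2$ with an exponentially small source. So $\omega$ is then bounded in $H^4$. The same Duhamel estimate, now in the algebra $H^4$, keeps it bounded up to $t_1$.

*Jump.* Put $s=R(t-t_1)$, $U=u/R$ and $\eta=h-R^2$. Then

$$U_s=\frac\delta RU_{xx}+U^2-1-\frac\eta{R^2},\qquad \eta_s=\langle U\rangle-\frac mR .$$

By (8) and (A2), the function $W=(1-U)/(1+U)$ starts at $\frac12e^{-2K}\tilde y$, where $\tilde y\simeq y$ is positive and bounded in $H^4$.

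On $0\le s\le2K$ the solution differs by $o(1)$ in $X$ from the solution of

$$U_s=U^2-1,\qquad \eta_s=\langle U\rangle$$

with the same data. This follows from Gronwall's inequality and the bound $\|(e^{t\partial_x^2}-1)U\|\le \text{const}\cdot\sqrt t\,\|U\|_{H^4}$.

The limiting Riccati equation is linearized by the Möbius variable $W$, as is familiar for globally coupled oscillators [15]. Its solution is

$$W(s)=e^{2s}W(0),\qquad \eta(s)=-K+s-\Big\langle\ln\frac{1+W(s)}{1+W(0)}\Big\rangle .$$

At $s=2K$ we have $W=\frac12e^{2K}\tilde y$. Therefore

$$e^{2K}E\simeq4/\mathcal G^2,\qquad e^{2K}(1+U)\simeq4/y,\qquad (1+U)/E\simeq d .$$

By (8), $Y=(1-\langle U\rangle^2)/(2E)+o(1)$ and $\omega=(U-\langle U\rangle)/E$. At the end of the jump, then,

$$Y\simeq\langle d\rangle,\qquad \omega\simeq d-\langle d\rangle,\qquad E=O(e^{-2K}),\qquad A<0 .$$

*Descent.* The estimates for the rise apply again, with a new bound on $|Y|+\|\omega\|$ determined by $d$. While $h\ge R^2/4$, we have $A/\sqrt h\simeq-1$, $h$ decreases, and $\int RE\,dt=O(e^{-2K})$. Afterwards $A_t=\frac12+o(1)$, so the orbit reaches $\Sigma$ transversally.

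The descent has duration $2R(1+O(e^{-2K})+o(1))$. It lowers $Y$ by a further $\frac12$ and applies $P$ to $\omega$, up to errors of the same size as before. Letting first $R$ and then $K$ tend to infinity proves (9).

*Contrast.* Outside the jump, $|U(0)-U(\pi)|\le2E\sup|\omega|=O(e^{-2K})$. During the limiting jump, the ratio of the values of $W$ at $x=\pi$ and $x=0$ is constant and $\simeq r$. The difference $U(0)-U(\pi)$ is largest when the product of these two values is $1$. Its maximum is $\simeq2(\sqrt r-1)/(\sqrt r+1)$. This completes the proof of Lemma 1. ∎

## Appendix B: Attractors near the Triple Zero

*Reduction.* By property 1 of Lemma 2, (1) has a three-dimensional center manifold of any prescribed finite smoothness. It attracts nearby orbits exponentially, with asymptotic phase [21]. In suitable coordinates its dynamics is a scalar equation

$$\dddot\varphi=\Phi(\varphi,\dot\varphi,\ddot\varphi).$$

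At a steady state the characteristic polynomial is $\lambda^3-\Phi_3\lambda^2-\Phi_2\lambda-\Phi_1$, where subscripts denote partial derivatives. As in [11], we read off the required coefficients from steady states and their spectra.

Property 3 says that $\Phi_{11}\ne0$. We can therefore shift and scale $\varphi$ so that $\Phi_1=0$ and $\Phi_{11}=-1$ at the origin, for all nearby parameters. By property 2, the values of $(\Phi,\Phi_2,\Phi_3)$ at the origin can replace $(\mu,\gamma,i_0)$ as parameters. Set them equal to $(\varepsilon^6c^2,-\varepsilon^2,\varepsilon\beta)$, and rescale $\varphi$ by $\varepsilon^3$ and time by $1/\varepsilon$. This gives

$$\dddot\varphi=c^2-\dot\varphi+\beta\ddot\varphi-\tfrac12\varphi^2+O(\varepsilon).\tag{B1}$$

The remainder is small with any fixed number of derivatives on compact sets.

We use two published results.

(I) [17,18] For $\varepsilon=0$, (B1) has a heteroclinic cycle between its two saddle-foci at $c_K=15\sqrt{22/19^3}$, $\beta=0$. The two-dimensional manifolds cross topologically transversally, and the one-dimensional connection splits generically in $(c,\beta)$. As a consequence, a bifurcation curve of homoclinic loops to $\varphi=-\sqrt2c$ spirals into $(c_K,0)$.

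(II) [20] Consider a smooth family of plane diffeomorphisms that is sufficiently close to $(x_1,x_2)\mapsto(M-x_1^2,0)$ on a large compact set, together with sufficiently many derivatives in $(x_1,x_2,M)$. Then it has a strange attractor for a set of $M$ of positive measure.

It remains to find such a family in (B1). The rescaling below is of a standard type [19]. We include it because the sign of the divergence decides whether one obtains attractors.

*A dissipative loop.* Let $\varepsilon=0$. The saddle-focus has eigenvalues $\Lambda>0$ and $-s\Lambda\pm\mathrm i\varpi\Lambda$, with $s=\frac12-\beta/(2\Lambda)$. The spiral in (I) enters $\beta<0$. So it contains a loop with irrational $s\in(\frac12,1)$. The flow can then be linearized near the saddle-focus to any finite order of smoothness, also for nearby parameters.

Take a line through this point of the $(c,\beta)$ plane along which the loop splits, with parameter $t$. By analyticity the splitting is $S=t^l$ times a nonvanishing factor, for some $l\ge1$. Let $z>0$ be the distance from the stable manifold and $r$ the radial coordinate on a section. The return map is

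$$\begin{aligned}
z'&=S+b_1rz^s\cos(\varpi\ln z+\vartheta_1)+O(z^{2s}),\\
r'&=\bar r+b_2rz^s\cos(\varpi\ln z+\vartheta_2)+O(z^{2s}),
\end{aligned}$$

with $b_1\bar r\ne0$. The remainders can be differentiated.

*Rescaling.* Let $z_n\to0$ be the critical points of $z^s\cos(\varpi\ln z+\vartheta_1)$. Let $r_n$ solve $r'=r$ at $z=z_n$, and let $S_n$ be the value of $S$ for which also $z'=z_n$. The $S_n$ alternate in sign and have size $z_n^s$. Infinitely many of them are therefore attained along the line.

Since $s>\frac12$, we can choose an exponent $e$ with $2-2s<e<1$. Put

$$z=z_n+C_nz_n^{2-s}x_1,\qquad r=r_n+z_n^{e}x_2,\qquad S=S_n+C_nz_n^{2-s}M .$$

The constants $C_n$ normalize the quadratic term and are bounded away from zero and infinity. The map becomes

$$x_1'=M-x_1^2+o(1),\qquad x_2'=o(1)\qquad(n\to\infty).$$

Indeed, the remaining terms carry the factors $z_n^{e+2s-2}$, $z_n^{1-e}$, $z_n^{2s-1}$, $z_n^{1-s}$ or smaller ones.

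In these windows $t$ is exponentially small in $n$, whereas differentiating $z_n$ or $S_n$ in $t$ costs only a factor $O(n)$. Thus $M$ is a regular parameter, and the convergence includes derivatives in $M$.

*Conclusion.* Fix $n$ large. The return map now involves only a bounded time, so it stays close to the quadratic family for all small $\varepsilon>0$. Near $M=0$ it has a hyperbolic attracting fixed point. This persists on an open parameter set and gives Theorem 2(a). Result (II) gives Theorem 2(b). The asymptotic phase extends the open basins from the center manifold to the full phase space. ∎
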